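\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{The approximation threshold of edge-deletion problems\\ with 3-connected forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a family $\F$ of graphs, let $\Rem_{\F}(G)$ be the least number of edges that must be deleted from $G$ to destroy all copies of members of $\F$. Recent work has studied the exact computation and the additive approximation of this parameter. Guruswami and Lee asked for tight results on its multiplicative approximation, analogous to their theorem on vertex deletion. We determine the optimal ratio for every 3-connected graph $H$: it equals $\cut(H)$, the number of edges in a maximum cut of $H$. This ratio is achieved in polynomial time, and improving it is NP-hard under randomized reductions if the Unique Games Conjecture holds. Without the conjecture, we obtain hardness up to $\cut(H)-1$. We also determine the threshold for every finite family of non-bipartite 3-connected graphs, and we show that 2-connectivity is not sufficient. The proof combines an algebraic construction of locally tree-like systems of cliques, a planting process based on rare events, and a transference argument.
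\end{abstract}

\section{Introduction}\label{sec:intro}

An edge-deletion problem asks how few edges must be removed from an input graph to obtain a prescribed property. Yannakakis~\cite{Yan} showed that several such problems are NP-hard and asked for theorems covering whole classes of properties. The best studied classes are defined by forbidden subgraphs. For a family $\F$ of graphs, write $\Rem_{\F}(G)$ for the least number of edges whose removal leaves no copy of a member of $\F$. For a further graph $T$, write $\ex(G,T,\F)$ for the largest number of copies of $T$ in a subgraph of $G$ that contains no member of $\F$. The graphs $T$ and $\F$ are always fixed, and we drop the braces when $\F$ has one member.

Much is known about exact computation and about additive approximation. Gishboliner and Honest~\cite{GH} completed the proof that computing $\Rem_H(G)$ is NP-hard unless $H$ is a star forest. Alon, Shapira and Sudakov~\cite{ASS} proved that $\Rem_{\F}(G)$ can be approximated with error $\varepsilon n^2$ on $n$-vertex graphs, and that error $n^{2-\varepsilon}$ is NP-hard to achieve if $\F$ has no bipartite member. Alon and Shikhelman~\cite{AS} conjectured an extension of this hardness result to $\ex(G,T,\F)$. Chen, He, Li, Ma and Xie~\cite{CHLMX} proved it for bipartite and complete multipartite $T$, among other cases. Gishboliner, Levanzov and Shapira~\cite{GLS} independently treated cliques $T$ with finite $\F$.

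These theorems do not determine the best possible approximation \emph{ratio}. Indeed, when the optimum is of order $n^2$, the algorithm of~\cite{ASS} has ratio arbitrarily close to $1$. For the deletion of vertices, the ratio is described by the following result.

\begin{theorem}[\cite{GL}]\label{thm:GL}
Let $H$ be a 2-connected graph with $k$ vertices. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the least number of vertices meeting all copies of $H$ cannot be approximated within a factor smaller than $k-1$. For the star on $k$ vertices, a factor $O(\log k)$ can be achieved.
\end{theorem}

Karthik and Minzer~\cite{KM} recently raised $k-1$ to the optimal value $k$ for $k\ge4$. For the deletion of edges, the trivial ratio is $e(H)$, and it can sometimes be improved.

\begin{theorem}[\cite{Kri,KLN,Yus}]\label{thm:known}
The parameter $\Rem_{K_k}(G)$ can be approximated within a factor $\lfloor k^2/4\rfloor$. For odd $k$, the parameter $\Rem_{C_k}(G)$ can be approximated within a factor $k-1$.
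\end{theorem}

Kortsarz, Langberg and Nutov~\cite{KLN} showed that beating the factor $2$ for triangles is as hard as beating it for vertex cover. For larger cliques, the hardness factor recorded by Guruswami and Sandeep~\cite{GS} is only $k-O(1)$, and they point to a lack of techniques for proving strong hardness of covering by edges. The following questions were raised in~\cite{GL} and~\cite{GS}, respectively.

\begin{problem}\label{prob}
Find a tight analogue of Theorem~\ref{thm:GL} for edge deletion. Can $\Rem_{K_k}(G)$ be approximated within a factor $o(k^2)$?
\end{problem}

Our main result gives such an analogue, with the exact constant. Let $\cut(H)$ be the largest number of edges in a bipartite subgraph of $H$. Below, ``NP-hard'' refers to randomized polynomial-time reductions, and ``UG-hard'' means NP-hard assuming the Unique Games Conjecture~\cite{Kho}. A proof of that conjecture has been announced in~\cite{Ope}; we indicate where the conjecture is used.

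\begin{theorem}\label{thm:main}
Let $\F$ be a finite nonempty family of 3-connected graphs, none of which contains another. Suppose that $\F$ consists of a single graph or has no bipartite member. Put $m=\max_{F\in\F}\cut(F)$, and let $\varepsilon>0$.
\begin{itemize}
\item[{\rm (i)}] $\Rem_{\F}(G)$ can be approximated within a factor $m$ in polynomial time.
\item[{\rm (ii)}] Approximating $\Rem_{\F}(G)$ within a factor $m-\varepsilon$ is UG-hard.
\item[{\rm (iii)}] Approximating $\Rem_{\F}(G)$ within a factor $m-1-\varepsilon$ is NP-hard.
\end{itemize}
\end{theorem}

The assumption that no member contains another is harmless, since non-minimal members can be discarded. No assumption is made on how the edges of a forbidden graph are distributed. As $\cut(K_k)=\lfloor k^2/4\rfloor$, the second question in Problem~\ref{prob} has a negative answer.

Part~(i) follows by the argument behind Theorem~\ref{thm:known}. The new content is the hardness, which comes from the following reduction. We write $\tau(\K)$ for the vertex cover number of a hypergraph $\K$.

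\begin{theorem}\label{thm:reduction}
Let $\F$ and $m$ be as in Theorem~\ref{thm:main}, and fix $d\ge1$ and $\varepsilon>0$. There is a randomized polynomial-time algorithm which, given an $m$-uniform hypergraph $\K$ with $\nu$ vertices and maximum degree at most $d$, outputs a graph $G$ and a number $M>0$ such that, with probability tending to $1$ as $\nu\to\infty$,
\[
\big|\Rem_{\F}(G)-M\tau(\K)\big|\le\varepsilon M\nu .
\]
If $\F$ consists of one bipartite graph, then also $|e(G)-M\nu|\le\varepsilon M\nu$.
\end{theorem}

This has a consequence for generalized Tur\'an problems. The pairs below are ones for which the \emph{additive} problem is easy~\cite{AS}.

\begin{corollary}\label{cor:turan}
Let $H$ be a bipartite 3-connected graph, and let $T$ be $K_2$ or a 3-connected graph not containing $H$. Then approximating $\ex(G,T,H)$ within any constant factor is NP-hard.
\end{corollary}

Finally, 3-connectivity cannot be weakened to 2-connectivity. The graph $K_{1,1,t}$ is 2-connected and has $\cut(K_{1,1,t})=2t$.

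\begin{theorem}\label{thm:book}
For every fixed $t\ge1$, $\Rem_{K_{1,1,t}}(G)$ can be approximated within a factor $6+\ln(5t)$ in polynomial time.
\end{theorem}

Section~\ref{sec:sketch} fixes notation and outlines the reduction, and Section~\ref{sec:pre} collects the tools. Theorem~\ref{thm:reduction} is proved in Section~\ref{sec:red}, and the remaining results in Section~\ref{sec:rest}. Section~\ref{sec:end} lists some open cases.

\section{Terminology and proof sketch}\label{sec:sketch}

Copies of a graph need not be induced. A \emph{Berge cycle} of length $\ell\ge2$ in a hypergraph is a cycle of length $2\ell$ in its incidence graph. For functions $f,g$ on a finite set $\Omega$, we write $\E f$ for the average of $f$, $\langle f,g\rangle$ for the average of $fg$, and $f_+$ for $\max(f,0)$. An event holds \emph{whp} if its probability tends to $1$ as $\nu\to\infty$.

A simplicial complex is \emph{$\ell$-large} if every clique of its graph spans a simplex and its graph has no induced cycle of length $4,\dots,\ell-1$.

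\subsection{Proof sketch}

Choose $H\in\F$ with $\cut(H)=m$, and let $B$ be a maximum cut of $H$. We call the vertices of $\K$ \emph{colors}. The graph $G$ will have about $M$ edges of each color, together with some uncolored edges. In every copy of $H$, the $m$ edges of $B$ will be colored by an edge of $\K$. A vertex cover of $\K$ then gives a solution in $G$. The difficulty is to exclude all other copies of members of $\F$ while keeping so many intended copies that no cheaper solution exists.

\medskip\noindent\emph{Step 1: Chambers.}
We build a graph of size $q^{O(1)}$ that is a union of cliques of constant size, called \emph{chambers}. Each chamber has two sides, and each edge between the sides lies in $q$ chambers. Locally the chambers are glued like a tree, so every small 3-connected subgraph lies in one chamber. Locally tree-like systems of this kind appear in~\cite{Ott,RR}, and the use of retractions to build them is an idea from~\cite{JS}. We need polynomial size, which we obtain from linear representations of bounded dimension.

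\medskip\noindent\emph{Step 2: Planting.}
We color a random set of edges that is just too sparse for chambers with $m$ colored edges to matter. However, an edge is allowed to receive a color only in the rare event that it completes many intended copies of $B$. Thus intended copies are plentiful, while all other copies are negligible.

\medskip\noindent\emph{Step 3: Dense models.}
We show that every $\F$-free subgraph is modeled by functions with values in $[0,1]$, one for each color, which have a small count of intended copies. Since $B$ is bipartite and chambers are large, the $m$ functions belonging to an edge of $\K$ are rarely all large at the same place. This gives a vertex cover of $\K$. The method is the transference principle of Green and Tao~\cite{GT}, and we control the number of test functions by random sampling, as Conlon and Gowers~\cite{CG} do.

\section{Preliminaries}\label{sec:pre}

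Given subgroups $P_i$ of a group $W$, their \emph{coset complex} has the cosets $wP_i$ as vertices, and a set of cosets is a simplex if they have a common element.

\begin{lemma}[{\cite[Theorem~2.4]{AH}}]\label{lem:AH}
If $W$ is the free product of the subgroups $P_i$ amalgamated along their pairwise intersections, then the coset complex is connected and simply connected.
\end{lemma}

\begin{lemma}[{\cite[Section~1]{JS}}]\label{lem:JS}
Let $\ell\ge6$. A connected, simply connected simplicial complex in which the link of every vertex is $\ell$-large is itself $\ell$-large.
\end{lemma}

\begin{lemma}[Janson's inequality, {\cite[Theorem~2.14]{JLR}}]\label{lem:janson}
Let $J$ be a random set whose elements are chosen independently, and let $Z$ count the members of a family $\mathcal A$ that are contained in $J$. Let $\Xi$ be the sum of $\Pr[A\cup A'\subseteq J]$ over all ordered pairs of intersecting members, including $A=A'$. Then $\operatorname{Var}Z\le\Xi$, and $\Pr[Z\le\E Z-y]\le\exp(-y^2/2\Xi)$ for $y\ge0$.
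\end{lemma}

Next we state a dense model theorem, with a proof by the boosting method of~\cite{TTV}. Fix $\eta\in(0,1)$. For a family $\Phi$ of functions $\Omega\to[0,1]$, let $\mathcal S(\Phi)$ be the set of sums $\eta(\pm\phi_1\pm\dots\pm\phi_j)$ with $\phi_i\in\Phi$ and $0\le j\le\lceil2/\eta^2\rceil$. Put $\mathcal D(\Phi)=\{\min(1,s_+):s\in\mathcal S(\Phi)\}$.

\begin{lemma}\label{lem:model}
Suppose that $0\le g\le\mu$ and that $\langle\mu-1,s_+\rangle\le1/2$ for all $s\in\mathcal S(\Phi)$. Then some $f\in\mathcal D(\Phi)$ satisfies $|\langle g-f,\phi\rangle|\le\eta$ for all $\phi\in\Phi$.
\end{lemma}

\begin{proof}
Let $\Pi(y)=\int_0^y\min(1,u_+)\,du$ and $I(s)=\E[\Pi(s)-gs]$. Since $\Pi(y)\ge y_+-1/2$, we have $I(s)\ge-1$ on $\mathcal S(\Phi)$. Start with $s=0$, and put $f=\min(1,s_+)$. As $\Pi'$ is $1$-Lipschitz, $I(s+y\phi)\le I(s)+y\langle f-g,\phi\rangle+y^2/2$. If $f$ fails for some $\phi$, then adding $\pm\eta\phi$ to $s$ lowers $I$ by more than $\eta^2/2$. This cannot happen $\lceil2/\eta^2\rceil$ times.
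\end{proof}

We reduce from vertex cover in hypergraphs of bounded degree.

\begin{lemma}\label{lem:hvc}
For every $m\ge3$ and $\varepsilon>0$ there is $d$ such that the following hold for $m$-uniform hypergraphs $\K$ with $\nu$ vertices and maximum degree at most $d$.
\begin{itemize}
\item[{\rm (i)}] It is NP-hard to distinguish $\tau(\K)\le(\frac1{m-1}+\varepsilon)\nu$ from $\tau(\K)\ge(1-\varepsilon)\nu$.
\item[{\rm (ii)}] It is UG-hard to distinguish $\tau(\K)\le(\frac1m+\varepsilon)\nu$ from $\tau(\K)\ge(1-\varepsilon)\nu$.
\end{itemize}
\end{lemma}

Part~(i) is due to Dinur, Guruswami, Khot and Regev~\cite{DGKR}; the degree bound is stated in~\cite[Section~2]{GL}. Without the degree bound, part~(ii) is the theorem of Khot and Regev~\cite{KR}. To obtain the degree bound, we combine the standard arguments of~\cite{BK,AKS}.

\begin{proof}[Proof of (ii)]
We may assume that $\varepsilon$ is small and rational. Let $\mathcal P$ be the following distribution on $\{0,1\}^m$: with probability $1-\varepsilon/2$ take a uniformly random unit vector, and otherwise take a uniformly random nonzero vector. Each coordinate is a $p_0$-biased bit, where $p_0\le1/m+\varepsilon/2$. Let $x^1,\dots,x^m\in\{0,1\}^R$ be the rows of a matrix whose columns are independent samples from $\mathcal P$. The support of $\mathcal P$ is connected under changes of one coordinate. Hence Mossel's theorem~\cite[Theorem~1.14, Proposition~1.15 and Lemma~2.9]{Mos} gives $\xi>0$ and $r$, independent of $R$, with the following property. If $f:\{0,1\}^R\to[0,1]$ has mean at least $\varepsilon/2$ and all its degree-$r$ influences are at most $\xi$, then $\E\prod_jf(x^j)\ge\xi$.

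Take a biregular unique game with alphabet $[R]$ and permutations $\pi_{uw}$, whose value is at least $1-\iota$ or at most $\iota$, where $\iota$ is a small constant. For every right vertex $w$ and every $y\in\{0,1\}^R$, create clones of $(w,y)$ in number proportional to the $p_0$-biased measure of $y$. These are the $\nu$ vertices of $\K$. To generate an $m$-tuple, choose a random left vertex $u$, independent random neighbors $w_1,\dots,w_m$ of $u$, and random clones of the pairs $(w_j,x^j\circ\pi_{uw_j})$. Every entry of the tuple is uniformly distributed.

If a labeling $\ell$ has value at least $1-\iota$, then the $p_0\nu$ clones with $y_{\ell(w)}=1$ miss the tuple with probability at most $m\iota$.

Suppose instead that the value is at most $\iota$, and let $I$ be a set of at least $\varepsilon\nu$ vertices. Let $f_w(y)$ be the proportion of clones of $(w,y)$ in $I$, and let $f_u(x)$ be the average of $f_w(x\circ\pi_{uw})$ over the neighbors $w$ of $u$. At least an $\varepsilon/2$ fraction of the functions $f_u$ have mean at least $\varepsilon/2$. If $f_u$ has a degree-$r$ influence above $\xi$, then by convexity the corresponding influence of $f_w$ is at least $\xi/2$ for at least a $\xi/2$ fraction of its neighbors. Each $f_w$ has at most $2r/\xi$ such coordinates. If an $\varepsilon/4$ fraction of the $f_u$ had an influence above $\xi$, random decoding would therefore give value at least $\varepsilon\xi^2/16r>\iota$. So the tuple lies in $I$ with probability at least $\varepsilon\xi/4$.

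Sample $d_0\nu$ tuples, where $d_0=\lceil64/\varepsilon\xi\rceil$. In the second case, Chernoff's bound and a union bound show that whp every such $I$ contains at least $8\nu$ of them. Delete the tuples with a repeated vertex or with a vertex of degree above $d$. If $d$ and the numbers of clones are large enough, the expected number deleted is at most $\nu/100$. So $\tau(\K)\ge(1-\varepsilon)\nu$ with probability at least $0.98$. In the first case, for small $\iota$, at most $\varepsilon\nu/2$ sampled tuples are missed with probability at least $0.99$. Adding one vertex from each of them gives the required cover.
\end{proof}

\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:red}

We construct the chambers in Section~\ref{subsec:chambers}, color their edges in Section~\ref{subsec:plant}, and prove the transference result in Section~\ref{subsec:transfer}. The graph $G$ is defined in Section~\ref{subsec:finish}.

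\subsection{Chambers}\label{subsec:chambers}

Let $X$ and $Y$ be disjoint sets of size $N\ge2$, whose elements we call \emph{types}.

\begin{proposition}\label{prop:chambers}
Fix $N$, $k$ and $L\ge k+6$. Given a prime $q$, one can construct in time $q^{O(1)}$ a graph $\Gamma$, whose vertices have types, and a family $\mathcal Z$ of cliques of $\Gamma$, called chambers, each with one vertex of every type. They have the following properties.
\begin{itemize}
\item[{\rm (C1)}] An edge joining a type in $X$ to a type in $Y$ lies in exactly $q$ chambers. Every other edge lies in exactly one.
\item[{\rm (C2)}] Let $\Omega$ be the set of edges of the first kind. Viewed as subsets of $\Omega$, the chambers have no Berge cycle of length at most $L$.
\item[{\rm (C3)}] Every 3-connected subgraph of $\Gamma$ with at most $k$ vertices lies in a chamber.
\end{itemize}
\end{proposition}

We first build an infinite system from a group $W$, and then pass to a finite quotient.

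Call the pairs in $X\times Y$ \emph{letters}. Consider the words of length at most $L$ in which consecutive letters are distinct. Let $\mathcal A$ be the $\mathbb F_q$-algebra with these words as a basis, where the product of two words is their concatenation if that is a basis word, and is zero otherwise. For a letter $a$, the set $U_a=\{1+ya:y\in\mathbb F_q\}$ is a group of order $q$. By looking at the coefficient of $a_1\cdots a_n$, we see that
\begin{equation}\label{eq:free}
u_1\cdots u_n\ne1\quad\text{if }1\le n\le L,\ u_s\in U_{a_s}\setminus\{1\},\text{ and }a_s\ne a_{s+1}\text{ for all }s<n.
\end{equation}

For a type $i$, let $P_i$ be the group generated by the $U_a$ with $i\in a$. Let $W$ be the abstract group generated by all the $U_a$, subject only to the relations that hold in the individual groups $P_i$. There is a natural homomorphism from $W$ to the units of $\mathcal A$. So each $P_i$ embeds in $W$, and \eqref{eq:free} holds in $W$. The \emph{length} of $w\in W$ is the least number of factors from $\bigcup_iP_i$ needed to express it.

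For a set $A$ of letters, let $W_A\le W$ be generated by the $U_a$ with $a\in A$. Setting all other letters to zero is an endomorphism of $\mathcal A$ that maps each $P_i$ into itself. It therefore induces a retraction $r_A:W\to W_A$, which does not increase lengths. This has two consequences.

First, $W_A$ is presented by those relations of the $P_i$ that involve only letters of $A$. Second, applying the retraction onto $P_i$ to an element of $P_i\cap P_j$ gives, for $i\ne j$,
\begin{equation}\label{eq:intersect}
P_i\cap P_j=
\begin{cases}
U_{ij}&\text{if $i$ and $j$ lie on different sides,}\\
\{1\}&\text{if both lie in $X$ or both lie in $Y$.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:rep}
For every $A$ and $\ell$, the group $W_A$ has a representation over $\mathbb F_q$ whose kernel contains no nontrivial element of length at most $\ell$. Its dimension is bounded in terms of $N,L,\ell$, and the matrices of the generators can be computed in time $q^{O(1)}$.
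\end{lemma}

\begin{proof}
We use induction on $|A|$. If all letters of $A$ share a type $i$, then $W_A\le P_i$ acts faithfully on $\mathcal A$. Otherwise $A$ contains two disjoint letters $a_1,a_2$, since the letters are the edges of a bipartite graph. Put $W_1=W_{A-a_2}$, $W_2=W_{A-a_1}$ and $C=W_{A-a_1-a_2}$. No defining relation involves both $a_1$ and $a_2$, so $W_A$ is the free product of $W_1$ and $W_2$ amalgamated along $C$. Let $r$ be the retraction onto $C$, and let $K_j$ be its kernel in $W_j$. Then $W_j=K_j\rtimes C$, and hence
\[
W_A=(K_1*K_2)\rtimes C .
\]

Let $\rho_j$ be a representation of $W_j$ given by induction with $2\ell^2$ in place of $\ell$, and let $\mathcal M_j$ be the algebra of all matrices of its size. Let $\mathcal T$ be the direct sum of a line $\mathbb F_q\mathbf 1$ and all alternating tensor products $\mathcal M_{j_1}\otimes\dots\otimes\mathcal M_{j_n}$, where $1\le n\le\ell$ and $j_s\ne j_{s+1}$. Multiply tensors by concatenation, replacing two adjacent factors from the same $\mathcal M_j$ by their matrix product, and treat tensors with more than $\ell$ factors as zero. A product has at least as many factors as either operand, so this is an associative algebra with identity $\mathbf 1$.

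Let $\kappa\in K_j$ act on $\mathcal T$ as left multiplication by $\mathbf 1+(\rho_j(\kappa)-I)$, where the second term is a tensor with one factor, in $\mathcal M_j$. Let $c\in C$ act by conjugating each factor from $\mathcal M_j$ by $\rho_j(c)$. These rules define a representation of $(K_1*K_2)\rtimes C$. We take its direct sum with $\rho_1\circ r$.

Let $w\in W_A$ be nontrivial of length at most $\ell$. Using $r_A$, we can write $w=g_1\cdots g_\ell$, where each $g_s$ has length at most $1$ and lies in $W_1$ or $W_2$. Put $c_0=1$ and $c_s=r(g_1\cdots g_s)$. Each element $c_{s-1}g_sc_s^{-1}$ lies in $K_1$ or $K_2$ and has length at most $2\ell$, and their product is $wc_\ell^{-1}$. After reduction in $K_1*K_2$ we get $w=\kappa_1\cdots\kappa_nc_\ell$. Here $n\le\ell$, and the $\kappa_s$ are nontrivial, have length at most $2\ell^2$, and alternate between $K_1$ and $K_2$.

If $n=0$, then $\rho_1(r(w))=\rho_1(w)\ne I$. If $n\ge1$, then the component of $w\mathbf 1$ with $n$ factors is the tensor product of the nonzero matrices $\rho_{j_s}(\kappa_s)-I$. So $w\mathbf 1\ne\mathbf 1$. The construction is explicit, and its dimension does not depend on $q$.
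\end{proof}

Let $\Sigma$ be the coset complex of the subgroups $P_i$ of $W$. Its maximal simplices $\{wP_i:i\in X\cup Y\}$ will also be called chambers. Among any three types, two lie on the same side. So by \eqref{eq:intersect}, distinct chambers share at most two vertices.

\begin{lemma}\label{lem:sigma}
Every 3-connected subgraph of the graph of $\Sigma$ with at most $L$ vertices lies in a chamber.
\end{lemma}

\begin{proof}
The link of the vertex $P_i$ has the cosets of the groups $P_i\cap P_j$ in $P_i$ as vertices, and the elements of $P_i$ as maximal simplices. By \eqref{eq:free} and \eqref{eq:intersect}, these simplices have no Berge cycle of length at most $L$. Hence the link is $(L+1)$-large. By symmetry the same holds for all vertex links. Lemmas~\ref{lem:AH} and~\ref{lem:JS} show that $\Sigma$ is $(L+1)$-large.

Thus the vertices of the given subgraph induce a 3-connected chordal graph $J$, and every clique of $J$ lies in a chamber. We use induction on $v(J)$. If $v(J)=4$, then $J$ is a clique. Otherwise choose a vertex $v$ whose neighbors form a clique. The graph $J-v$ is 3-connected and chordal, so it lies in a chamber. The vertex $v$ and its neighbors lie in a chamber as well. These two chambers share at least three vertices, so they are equal.
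\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chambers}]
Let $\rho$ be the representation of $W$ given by Lemma~\ref{lem:rep} with $\ell=L$. Its image has order $q^{O(1)}$ and can be listed in time $q^{O(1)}$. The vertices of $\Gamma$ of type $i$ are the cosets of $\rho(P_i)$ in $\rho(W)$. Each $z\in\rho(W)$ gives the chamber $\{z\rho(P_i):i\in X\cup Y\}$, and two vertices are adjacent if they lie in a common chamber.

The kernel of $\rho$ contains no nontrivial element of length at most $L$. So \eqref{eq:free} and \eqref{eq:intersect} remain true after applying $\rho$. They give (C2) and (C1), respectively.

The graph $\Gamma$ is the quotient of the graph of $\Sigma$ by $\ker\rho$. If $w\in\ker\rho$ moves a vertex of $\Sigma$ to a vertex at distance $n<L$, then a conjugate of $w$ has length at most $n+1$, and so $w=1$. Thus distinct vertices of $\Sigma$ with the same image are at distance at least $L$. Now let $J\subseteq\Gamma$ be 3-connected with at most $k$ vertices, and lift a spanning tree of $J$ to $\Sigma$. Any other edge $uv$ of $J$ lifts to an edge from the lift of $u$ to a preimage of $v$. This preimage is within distance $k$ of the lift of $v$, so they coincide. Hence $J$ lifts to a copy in $\Sigma$. This copy lies in a chamber by Lemma~\ref{lem:sigma}, and so does $J$.
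\end{proof}

\subsection{Patterns and the planting process}\label{subsec:plant}

Let $k=\max_{F\in\F}v(F)$, and choose $H\in\F$ with $\cut(H)=m$. Note that $m\ge4$. Fix a bipartition of $V(H)$ with $m$ crossing edges $b_1,\dots,b_m$, and let $B$ be the spanning subgraph that they form.

Let $\K=(V,E)$, where we may assume that $E\ne\varnothing$. Greedily give each color $c\in V$ a \emph{level} in $\{0,\dots,dm-1\}$ so that the colors in any edge have distinct levels. We write each edge as $e=(c_1,\dots,c_m)$ in order of increasing level, and call $c_m$ its \emph{top color}. Let $d_c\le d$ be the number of edges with top color $c$.

\medskip\noindent\textbf{Parameters.}
Choose $\delta>0$ with $d(3\delta)^{1/k^2}+3\delta\le\min(\varepsilon,1)$. Put $N=\lceil k^2/\delta\rceil$ and $\beta=\delta/5$. Choose an integer $D$ with $(12/\beta^2D)^{\beta}\le2^{-3m}$, and put
\[
t=dD+1,\qquad \eta=\min\Big(\beta,\frac{1}{2^{D+2}tmD}\Big),\qquad L=2t+2dm+k+6 .
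\]
From now on, constants in $O(\cdot)$ may depend on these choices. They do not depend on the constant $\gamma>0$ below, which is chosen to be sufficiently small.

Apply Proposition~\ref{prop:chambers} with a prime $q$, and call the elements of $\Omega$ \emph{points}. Define
\[
\Delta=\frac{q}{N^2|E|},\qquad p=\big\lceil\Delta^{(1+\gamma)/(m-1)}\big\rceil^{-1},\qquad \lambda=\Delta p^{m-1},\qquad \theta=\Delta^{-1/(2tm^2)},\qquad M=p|\Omega| .
\]
Thus $\lambda=(1+o(1))\Delta^{-\gamma}$. We take $q$ polynomial in $\nu$ and so large that $\Delta\ge\sqrt q$ and $\lambda\le\nu^{-m-3}$. Note that $|\mathcal Z|=\Delta|E||\Omega|$, that $q\le|\Omega|\le q^{O(1)}$, and that $M\ge\sqrt\Delta$. Since $\gamma$ is small, for each of the finitely many exponents $O(1)$ arising below we have
\begin{equation}\label{eq:param}
\Delta^{-1/3}\le\lambda,\qquad p\,\theta^{-tm}\lambda^{-O(1)}\le\lambda,\qquad \theta\log q=o\big(\lambda^{O(1)}\big).
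\end{equation}

\medskip\noindent\textbf{Patterns.}
A \emph{token} is a pair $(\omega,c)\in\Omega\times V$. Independently for each chamber $z$, choose uniformly at random an edge $e_z=(c_1,\dots,c_m)\in E$ and an injection $\psi_z$ of $V(H)$ into $z$ that sends the first side of $B$ to types in $X$ and the second to types in $Y$. We call $z$ an \emph{$e_z$-chamber}. Its \emph{pattern} consists of the tokens $(\psi_z(b_i),c_i)$ for $1\le i\le m$. The last of these is the \emph{top} of $z$, and the others are its \emph{lower tokens}.

For functions $f_c:\Omega\to[0,1]$ and an edge $e=(c_1,\dots,c_m)$, put
\[
\Lambda_e(f)=\frac1{\Delta|\Omega|}\sum_{z:\,e_z=e}\ \prod_{i=1}^mf_{c_i}(\psi_z(b_i)).
\]

\begin{lemma}\label{lem:patterns}
The following hold whp.
\begin{itemize}
\item[{\rm (i)}] For all $c\in e\in E$ and $\omega\in\Omega$, the token $(\omega,c)$ lies in the patterns of $(1+O(\lambda))\Delta$ $e$-chambers.
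\item[{\rm (ii)}] If $f_c:\Omega\to[0,1]$ satisfy $\Lambda_e(f)\le\delta$ for all $e$, then $\sum_c(1-\E f_c)\ge\tau(\K)-d(3\delta)^{1/k^2}\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
The number in (i) is binomial with mean $\Delta$. Chernoff's bound with deviation $\Delta^{2/3}$ and a union bound prove (i).

For (ii), let $\bar\Lambda_e(f)$ be the expectation of $\Lambda_e(f)$. It is the average of $\prod_if_{c_i}(\psi(b_i))$ over all chambers and all allowed injections $\psi$. For fixed $\{0,1\}$-valued functions, the probability that $\Lambda_e(f)<\bar\Lambda_e(f)-\delta$ is at most $\exp(-\delta^2\Delta|\Omega|/2)$. There are $2^{m|\Omega|}$ choices of the $m$ relevant functions. So whp $\bar\Lambda_e(f)\le\Lambda_e(f)+\delta$ for all $e$ and all such functions. By multilinearity, this extends to values in $[0,1]$.

Put $F_e=\prod_{c\in e}f_c$. On one chamber, $F_e$ is an $N\times N$ array with entries in $[0,1]$; let $y$ be its mean. Map the two sides of $B$ to the rows and columns at random, allowing repetitions. As $B$ is contained in a complete bipartite graph, two applications of Jensen's inequality show that the expected product of the entries over the edges of $B$ is at least $y^{k^2}$. A repetition occurs with probability at most $k^2/N\le\delta$. Averaging over the chambers and using Jensen's inequality again, we get
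\[
(\E F_e)^{k^2}\le\bar\Lambda_e(f)+\delta\le3\delta .
\]
Now pick a random point $\omega$, and take each color $c$ independently with probability $1-f_c(\omega)$. Add one color from each edge that is missed. The resulting cover of $\K$ has expected size at most $\sum_c(1-\E f_c)+\sum_e\E F_e$. Since $|E|\le d\nu$, part~(ii) follows.
\end{proof}

We fix patterns satisfying Lemma~\ref{lem:patterns}.

\medskip\noindent\textbf{The process.}
Every token of color $c$ tosses an independent coin, which succeeds with probability
\[
\kappa_c=p\,\big(D!/\lambda^D\big)^{d_c}\le p\lambda^{-O(1)}.
\]
We select tokens in order of increasing level. A chamber is \emph{loaded} if all its lower tokens are selected. A token $x$ of color $c$ is \emph{ready} if, for every edge $e$ with top color $c$, at least $D$ loaded $e$-chambers have top $x$. A token is \emph{selected} if it is ready and its coin succeeds. Let $G_c$ be the set of points $\omega$ for which $(\omega,c)$ is selected, and put $\mu_c=\mathbf 1_{G_c}/p$.

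The \emph{descendants} of $x$ are $x$ itself and the descendants of the lower tokens of all chambers with top $x$. Whether $x$ is selected depends only on their coins.

\begin{lemma}\label{lem:indep}
Let $\mathcal C$ be a set of at most $2t$ chambers, connected through common points. Consider tokens at distinct points of these chambers, and for each of them ignore the chambers of $\mathcal C$ of which it is the top. Then their sets of descendants are pairwise disjoint.
\end{lemma}

\begin{proof}
Passing to a descendant traces a non-backtracking walk in the incidence graph of points and chambers. The walk uses fewer than $dm$ chambers, and its first chamber is not in $\mathcal C$. Two such walks to a common descendant, joined by a path through $\mathcal C$, would contain a Berge cycle of length at most $2t+2dm$. This contradicts (C2).
\end{proof}

A \emph{certificate} for a token $x$ of color $c$ consists of $x$, a choice of $D$ $e$-chambers with top $x$ for each edge $e$ with top color $c$, and a certificate for each lower token of these chambers. It is a tree of bounded size whose shape depends only on $c$. Let $R(x)$ be the number of certificates for $x$ in which all coins succeed. Then $x$ is selected if and only if $R(x)\ge1$.

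\begin{lemma}\label{lem:first}
For every token $x$, both $\Pr[x\text{ is selected}]$ and $\E R(x)$ equal $(1+O(\lambda))p$.
\end{lemma}

\begin{proof}
We use induction on the level. By Lemma~\ref{lem:indep}, the lower tokens of the chambers with top $x$ have pairwise disjoint sets of descendants. For each relevant $e$, the number of loaded $e$-chambers with top $x$ is therefore a sum of $(1+O(\lambda))\Delta$ independent indicators, each of mean $(1+O(\lambda))p^{m-1}$. It is at least $D$ with probability $(1+O(\lambda))\lambda^D/D!$. Multiplying over the $d_c$ edges and by $\kappa_c$ gives the first estimate. In the same way,
\[
\E R(x)=(1+O(\lambda))\,\kappa_c\big(\Delta^Dp^{(m-1)D}/D!\big)^{d_c}=(1+O(\lambda))p.\qedhere
\]
\end{proof}

Call a family \emph{small} if it does not depend on the coins and has at most $\exp(O(\theta M\log q))$ members.

\begin{lemma}\label{lem:quasi}
Let $\Phi$ be a small family of functions $\Omega\to[0,O(1)]$. Then whp $\langle\mu_c-1,\phi\rangle=o(1)$, uniformly over $c\in V$ and $\phi\in\Phi$.
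\end{lemma}

\begin{proof}
Each function has at most $|\Omega|+1$ level sets. So it suffices to treat the indicators of a small family $\mathcal Q$ of sets, which we may take to be closed under complements. Fix $c$, and put $R(Q)=\sum_{\omega\in Q}R(\omega,c)$.

We first bound the quantity $\Xi$ of Lemma~\ref{lem:janson} for $R(Q)$. Fix one certificate, and build a second one that shares a token with it. There are $O(1)$ choices for the shared token and its place in the second certificate. Starting there, add one chamber at a time. If the next pattern contains two tokens that are already known, then by (C2) there are $O(1)$ choices for the chamber. Otherwise there are $O(\Delta)$ choices and $m-1$ new coins, which contributes a factor $O(\Delta)(p\lambda^{-O(1)})^{m-1}\le\lambda^{-O(1)}$. Hence $\Xi\le M\lambda^{-O(1)}$.

By Janson's inequality, $R(Q)\ge\E R(Q)-\lambda M$ fails with probability at most $\exp(-\lambda^{O(1)}M)$. By \eqref{eq:param}, this allows a union bound over $\mathcal Q$ and $c$. By Chebyshev's inequality, $R(\Omega)\le\E R(\Omega)+\lambda M$ fails with probability $O(\lambda)$. Using complements, we get $R(Q)=p|Q|+O(\lambda M)$ for all $Q\in\mathcal Q$.

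Finally, $0\le R(Q)-|G_c\cap Q|\le R(\Omega)-|G_c|$. By Lemma~\ref{lem:first}, the right side has expectation $O(\lambda M)$, so it exceeds $\sqrt\lambda M$ with probability $O(\sqrt\lambda)$. As $\nu\sqrt\lambda=o(1)$, the result follows.
\end{proof}

In particular, whp $|G_c|=(1+o(1))M$ for all $c$. Next we remove the unintended configurations.

\begin{lemma}\label{lem:clean}
Whp we can discard at most $\delta M$ selected tokens so that no point carries two remaining tokens, and any $m$ remaining tokens in one chamber form its pattern.
\end{lemma}

\begin{proof}
The expected number of pairs of selected tokens at a common point is at most $\nu^2|\Omega|(p\lambda^{-O(1)})^2\le\nu^2\lambda M$.

Let $J$ be a set of $m$ tokens at distinct points of a chamber $z$, other than its pattern. We claim that all tokens of $J$ are selected with probability $O(p^m)$. If the top of $z$ is not in $J$, this follows from Lemmas~\ref{lem:indep} and~\ref{lem:first}. If it is in $J$ and is selected, there are two possibilities. It may be ready without the use of $z$, and then the same lemmas apply. Otherwise $z$ is loaded, and at least $m+1$ specified coins succeed. This has probability at most $(p\lambda^{-O(1)})^{m+1}\le p^m$.

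The expected number of such selected sets $J$ is thus $O(|\mathcal Z|\nu^mp^m)=O(\nu^{m+1}\lambda M)=o(M)$. Discard all tokens in these pairs and sets, and apply Markov's inequality.
\end{proof}

\subsection{Dense models}\label{subsec:transfer}

The aim of this subsection is the following result.

\begin{proposition}\label{prop:transfer}
The following holds whp. Let $S$ be any set of selected tokens that contains the pattern of no chamber, and let $S_c=\{\omega:(\omega,c)\in S\}$. Then there are functions $f_c:\Omega\to[0,1]$ such that $\big|\E f_c-|S_c|/M\big|\le\delta$ for all $c$, and $\Lambda_e(f)\le\delta$ for all $e$.
\end{proposition}

We count the following configurations. Let $e$ have top color $c$, and put $s=Dd_c+1\le t$. An \emph{$e$-fan} is a sequence of $s$ distinct chambers with a common top of color $c$. It has $D$ $e'$-chambers for each edge $e'$ with top color $c$, in a fixed order, followed by one \emph{extra} $e$-chamber.

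The lower tokens of a fan lie at distinct points. We index them by \emph{positions} $i$ and write them as $(\omega_i,c(i))$. Given a function $g_i$ on $\Omega$ for each position, and a position $j$, put
\[
T(g)=\frac1{\Delta^s|\Omega|}\sum_{\text{fans}}\prod_ig_i(\omega_i),\qquad
\phi_j[g](\omega)=\frac1{\Delta^s}\sum_{\text{fans with }\omega_j=\omega}\ \prod_{i\ne j}g_i(\omega_i).
\]
Then $T(g)=\langle g_j,\phi_j[g]\rangle$. By Lemma~\ref{lem:patterns}(i), the second sum has $(1+O(\lambda))\Delta^s$ terms.

Let $\Phi_0$ consist of the constant function $1$ and all functions $\frac12\min(\phi_j[h],2)$, where $e$ and $j$ are arbitrary and $h_i=\mathbf 1_{Y_i}/(\theta p)$ for sets $Y_i\subseteq\Omega$ with $|Y_i|\le4\theta M$. This family is small.

\begin{lemma}\label{lem:sample}
The following holds whp, uniformly over all $e$ and $j$. If each $g_i$ with $i\ne j$ satisfies $0\le g_i\le1$ or $0\le g_i\le\mu_{c(i)}$, then some $\phi\in\Phi_0$ satisfies $\langle\mu_{c(j)}+1,\,|\phi_j[g]-2\phi|\rangle=o(1)$.
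\end{lemma}

\begin{proof}
Fix $e$, $j$, and majorants $\bar g_i\in\{1,\mu_{c(i)}\}$ for all positions, including $j$. There are $O(\nu)$ such choices. Put $\bar\phi=\phi_j[\bar g]$.

Consider two fans with $\omega_j=\omega$. If position $j$ lies in different chambers in the two fans, then by (C2) their other lower tokens all lie at distinct points. Otherwise they have the same top and share exactly $n$ chambers, for some $1\le n\le s$. We then call the pair \emph{overlapping}. There are $O(\Delta^{2s-n})$ such pairs, and each shares $n(m-1)-1$ lower tokens besides the one in position $j$.

Give an overlapping pair the following weight: multiply the majorants of the first fan at its positions other than $j$, the majorants of the second fan at its unshared positions, and $(\theta p)^{1-n(m-1)}$. Let $O_j(\omega)$ be $\Delta^{-2s}$ times the total weight of the overlapping pairs.

In both cases, no lower token is the top of a chamber of the two fans. So the distinct lower tokens are selected independently, by Lemma~\ref{lem:indep}. By Lemma~\ref{lem:first} and \eqref{eq:param}, with expectations now taken over the coins,
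\[
\E\big[\bar g_j(\omega)O_j(\omega)\big]=O\Big(\sum_{n=1}^s\Delta^{-n}(\theta p)^{1-n(m-1)}\Big)=O\big(p\,\theta^{-tm}\lambda^{-t}\big)=O(\lambda).
\]
Since $\bar g_i\le1/p$, the overlapping pairs contribute at most $O_j(\omega)$ to $\bar\phi(\omega)^2$. It follows that $\E[\bar g_j(\omega)\bar\phi(\omega)^u]=1+O(\lambda)$ for $u=0,1,2$. By Markov's inequality, whp
\begin{equation}\label{eq:second}
\big\langle\bar g_j,\ O_j+(\bar\phi-1)^2\big\rangle\le\sqrt\lambda
\end{equation}
for all $O(\nu)$ choices. Assume this, and that $|G_c|\le2M$ for all $c$.

Now let $0\le g_i\le\bar g_i$ be given for $i\ne j$. Form sets $Y_i$ by including each $\omega$ in $Y_i$ independently with probability $\theta p\,g_i(\omega)$. By Chernoff's bound, whp all these sets have size at most $4\theta M$. Put $h_i=\mathbf 1_{Y_i}/(\theta p)$. Then $\phi_j[h](\omega)$ has mean $\phi_j[g](\omega)$. Only overlapping pairs contribute to its variance, which is therefore at most $O_j(\omega)$.

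We use \eqref{eq:second} with both choices of $\bar g_j$. By the Cauchy--Schwarz and Markov inequalities, some choice of the $Y_i$ of the required sizes satisfies
\[
\big\langle\mu_{c(j)}+1,\ |\phi_j[g]-\phi_j[h]|\big\rangle=O(\lambda^{1/4}).
\]
Finally,
\[
\big|\phi_j[g]-\min(\phi_j[h],2)\big|\le\big|\phi_j[g]-\phi_j[h]\big|+(\bar\phi-2)_+,
\]
and $(\bar\phi-2)_+\le(\bar\phi-1)^2$. Another use of \eqref{eq:second} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
For $e=(c_1,\dots,c_m)$ and functions $f_{c_1},\dots,f_{c_{m-1}}:\Omega\to[0,1]$, let $\pi_e(\omega)$ be the average of $\prod_{i<m}f_{c_i}(\psi_z(b_i))$ over the $e$-chambers $z$ with top $(\omega,c_m)$. Obtain $\Phi_{n+1}$ from $\Phi_n$ by adding all functions $\pi_e$ built from members of $\mathcal D(\Phi_n)$. For $n\le dm$, the families $\Phi_n$ and $\mathcal S(\Phi_n)$ are small.

We assume the conclusion of Lemma~\ref{lem:sample}, and that of Lemma~\ref{lem:quasi} for $\Phi_{dm}$ and the positive parts of the members of $\mathcal S(\Phi_{dm})$. Put $g_c=\mathbf 1_{S_c}/p$. If $c$ has level $n$, Lemma~\ref{lem:model} gives $f_c\in\mathcal D(\Phi_n)$ such that
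\begin{equation}\label{eq:model}
|\langle g_c-f_c,\phi\rangle|\le\eta\qquad\text{for all }\phi\in\Phi_n .
\end{equation}
We take the first such function in a fixed order, so that $f_c$ depends only on $c$ and $S_c$. (For a set $S_c$ with no such function, put $f_c=0$.) Taking $\phi=1$ gives $|\E f_c-|S_c|/M|\le\delta$.

Fix $e=(c_1,\dots,c_m)$, and put $c=c_m$. Let $Q$ be the set of points $\omega$ with the following three properties: the token $(\omega,c)$ is ready; $\pi_e(\omega)\ge\beta$; and no $e$-chamber with top $(\omega,c)$ has all its lower tokens in $S$. We claim that
\begin{equation}\label{eq:Q}
\kappa_c|Q|\le\frac{4M}{\beta D}.
\end{equation}

For $A\subseteq\{1,\dots,D\}$, define functions $g^A_i$ on the positions of an $e$-fan as follows. Use $f_{c(i)}$ in the extra chamber. Among the other $D$ $e$-chambers, use $g_{c(i)}$ in those indexed by $A$. Use $\mu_{c(i)}$ everywhere else.

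Replace each $g_{c(i)}$ by $f_{c(i)}$ and each $\mu_{c(i)}$ by $1$, one position at a time. By Lemma~\ref{lem:sample}, together with \eqref{eq:model} or Lemma~\ref{lem:quasi}, each replacement changes $T$ by at most $2\eta+o(1)\le3\eta$. After all replacements, the value of $T$ is $\E\pi_e^{|A|+1}+o(1)$. Therefore
\[
\sum_A(-1)^{|A|}T(g^A)\le\E\big[\pi_e(1-\pi_e)^D\big]+2^D\cdot3tm\eta+o(1)\le\frac2D .
\]

By inclusion--exclusion, the left side is a sum of nonnegative terms. It counts the fans whose first $Dd_c$ chambers are loaded, and in which none of the $D$ $e$-chambers among these has all its lower tokens in $S$. For $\omega\in Q$, there are at least $(D!)^{d_c}$ ways to choose these chambers with top $(\omega,c)$. For each way, the choices of the extra chamber have total weight at least $\beta\Delta/2$. So $\omega$ contributes at least
\[
\frac{(D!)^{d_c}\,p^{-(m-1)Dd_c}\,\beta\Delta/2}{\Delta^{Dd_c+1}|\Omega|}=\frac{\beta\kappa_c}{2M}.
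\]
This proves \eqref{eq:Q}.

The set $Q$ is determined by the coins of levels below that of $c$ and by $S_{c_1},\dots,S_{c_{m-1}}$. Condition on those coins, and suppose that $|G_{c_i}|\le2M$ for $i<m$. There are then at most $2^{2mM}$ possibilities for $Q$. For each one that satisfies \eqref{eq:Q}, the probability that at least $\beta M$ coins of $Q\times\{c\}$ succeed is at most $(12/\beta^2D)^{\beta M}\le2^{-3mM}$. Hence whp $|Q\cap G_c|\le\beta M$, simultaneously for all $e$ and $S$.

Since $S$ contains no pattern, every $\omega\in S_c$ with $\pi_e(\omega)\ge\beta$ lies in $Q\cap G_c$. It follows that $\langle g_c,\pi_e\rangle\le\beta\,\E\mu_c+\beta\le3\beta$. The colors $c_1,\dots,c_{m-1}$ have lower levels than $c$, so $\pi_e$ is one of the functions allowed in \eqref{eq:model}. Thus $\langle f_c,\pi_e\rangle\le4\beta$, and
\[
\Lambda_e(f)=(1+O(\lambda))\langle f_c,\pi_e\rangle\le5\beta=\delta.\qedhere
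\]
\end{proof}

\subsection{Finishing the proof}\label{subsec:finish}

Discard tokens as in Lemma~\ref{lem:clean}, and call the remaining selected tokens \emph{kept}. A chamber contains at most $m$ kept tokens. If it contains exactly $m$, they form its pattern, and we call the chamber \emph{full}.

Let $G$ be the subgraph of $\Gamma$ whose edges are the points of the kept tokens, together with the edges $\psi_z(E(H)\setminus E(B))$ for every full chamber $z$. By (C1), each edge of the second kind lies in only one chamber. The whole construction takes time $q^{O(1)}=\nu^{O(1)}$.

By (C3), every copy in $G$ of a member of $\F$ lies in a chamber. In a chamber that is not full, $G$ is bipartite and has fewer than $m$ edges. By the hypothesis on $\F$, such a chamber contains no member of $\F$. In a full chamber, the edges of $G$ form exactly one copy of $H$, and $H$ contains no other member of $\F$. So the copies of members of $\F$ in $G$ correspond precisely to the full chambers.

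An edge of the second kind lies in just one of these copies, so in a solution it can be replaced by a point of that copy. Hence $\Rem_{\F}(G)$ is the least number of kept tokens needed to meet the patterns of all full chambers.

The kept tokens whose colors lie in a minimum vertex cover of $\K$ meet all these patterns. Therefore
\[
\Rem_{\F}(G)\le(1+\delta)M\tau(\K)\le M\tau(\K)+\varepsilon M\nu .
\]
Conversely, let $S$ be the set of kept tokens outside an optimal solution. It contains no pattern. Take the functions $f_c$ from Proposition~\ref{prop:transfer}. By Lemma~\ref{lem:patterns}(ii) and the choice of $\delta$,
\[
\Rem_{\F}(G)\ge\sum_c\big(|G_c|-|S_c|\big)-\delta M\ge M\sum_c(1-\E f_c)-3\delta M\nu\ge M\tau(\K)-\varepsilon M\nu .
\]
If $H$ is bipartite, then $B=H$. In that case $e(G)$ is the number of kept tokens, which is within $\varepsilon M\nu$ of $M\nu$. This proves Theorem~\ref{thm:reduction}.\hfill$\blacksquare$

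\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:book}}\label{sec:rest}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:turan}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (ii) and (iii) follow from Lemma~\ref{lem:hvc} and Theorem~\ref{thm:reduction}, applied with a sufficiently small error parameter. For example, in (ii) the two cases become $\Rem_{\F}(G)\le(1/m+2\varepsilon)M\nu$ and $\Rem_{\F}(G)\ge(1-2\varepsilon)M\nu$.

For (i) we follow Krivelevich~\cite{Kri}. Let $\tau^*$ be the minimum of $\sum_ex_e$ over nonnegative edge weights that give total weight at least $1$ to every copy of a member of $\F$. We find a solution with at most $m\tau^*$ edges. Compute an optimal $x$. If some $x_e\ge1/m$, delete $e$ and recurse; this lowers $\tau^*$ by at least $1/m$.

Otherwise every copy has more than $m$ edges in the support $S$ of $x$. By complementary slackness, every edge of $S$ is saturated by an optimal fractional packing of copies. Hence $|S|\le\tau^*\max_{F\in\F}e(F)\le2m\tau^*$. Delete at most half of the edges of $S$ so that the rest of $S$ is bipartite. A surviving copy would have a bipartite subgraph with more than $m$ edges, which is impossible.
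\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:turan}]
Here $m=e(H)\ge4$. By Lemma~\ref{lem:hvc}(i) and Theorem~\ref{thm:reduction}, for every $\varepsilon>0$ it is NP-hard to distinguish $\ex(G,K_2,H)\ge e(G)/2$ from $\ex(G,K_2,H)\le\varepsilon e(G)$. This settles the case $T=K_2$.

For 3-connected $T$, we attach copies of $T$ to the edges, in the spirit of~\cite[Section~6]{AS}. Put $s=v(G)^{v(T)}$. Form $G'$ by gluing $s$ copies of $T$ to each edge of $G$ along an edge, with all other vertices new. Every 3-connected subgraph of $G'$ lies in $G$ or in one attached copy. An attached copy survives only if its edge in $G$ does, and $G$ itself has at most $s$ copies of $T$. Hence
\[
s\cdot\ex(G,K_2,H)\le\ex(G',T,H)\le s\big(\ex(G,K_2,H)+1\big),
\]
and the gap is preserved.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:book}}

The algorithm has two stages, like the algorithm for stars in~\cite{GL}. A graph is $K_{1,1,t}$-free exactly when every edge lies in fewer than $t$ triangles. Write $\mathrm{OPT}=\Rem_{K_{1,1,t}}(G)$.

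For each edge $e$ and each set of $2t$ triangles containing $e$, impose the inequality $tx_e+\sum_fx_f\ge t$, where $f$ runs over the other $4t$ edges of these triangles. The indicator vector of any solution satisfies these inequalities. Minimize $\sum_ex_e$ over $x\ge0$, and delete all edges with $x_e\ge1/5$. This removes at most $5\,\mathrm{OPT}$ edges. In the remaining graph $G'$, every edge $e$ lies in $n_e<2t$ triangles.

Put $r_e=\max(0,n_e-t+1)\le t$. For $J\subseteq E(G')$, let $a_e(J)$ be the number of triangles containing $e$ that meet $J\setminus\{e\}$, and put
\[
\varphi(J)=\sum_{e\in E(G')}\min\big(r_e,\ r_e\mathbf 1_{e\in J}+a_e(J)\big).
\]
This function is integer-valued, monotone and submodular. It equals $\sum_er_e$ exactly when $G'-J$ is $K_{1,1,t}$-free, and it is at most $5t$ on singletons. By Wolsey's theorem~\cite{Wol}, the greedy algorithm finds such a set $J$ whose size is at most $1+\ln(5t)$ times the minimum. That minimum is at most $\mathrm{OPT}$, so the two stages together give the stated ratio.\hfill$\blacksquare$

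\section{Concluding remarks}\label{sec:end}

For a 3-connected forbidden graph $H$, we have shown that edge deletion is as hard to approximate as vertex cover in $\cut(H)$-uniform hypergraphs of bounded degree, and that rounding the natural linear program gives a matching algorithm.

The construction also shows, with no complexity assumption, that this linear program has integrality gap exactly $m$. To see this, apply Theorem~\ref{thm:reduction} to a disjoint union of many copies of a large complete $m$-uniform hypergraph. Then $\Rem_{\F}(G)$ is close to $M\nu$. Weight $1/m$ on every point of $G$ is a feasible fractional solution, of value close to $M\nu/m$.

Several cases remain open. If $H$ has a separator of size two, a copy of $H$ may be spread over several chambers. Theorem~\ref{thm:book} shows that the threshold can then be far below $\cut(H)$, and we do not know a formula for it. Theorem~\ref{thm:main} also leaves out families in which a bipartite graph is forbidden together with other graphs. Finally, it would be interesting to derandomize the reduction, and to find the optimal ratio for $\ex(G,T,\F)$ in the range where Alon and Shikhelman conjectured additive hardness.

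\begin{thebibliography}{99}\small

\bibitem{AH} H. Abels and S. Holz, Higher generation by subgroups, \emph{J. Algebra} 160 (1993).

\bibitem{ASS} N. Alon, A. Shapira and B. Sudakov, Additive approximation for edge-deletion problems, \emph{Ann. of Math.} 170 (2009).

\bibitem{AS} N. Alon and C. Shikhelman, Additive approximation of generalized Tur\'an questions, \emph{Algorithmica} 84 (2022).

\bibitem{AKS} P. Austrin, S. Khot and M. Safra, Inapproximability of vertex cover and independent set in bounded degree graphs, \emph{Theory Comput.} 7 (2011).

\bibitem{BK} N. Bansal and S. Khot, Inapproximability of hypergraph vertex cover and applications to scheduling problems, \emph{Proc. ICALP} (2010).

\bibitem{CHLMX} Y. Chen, J. He, X. Li, J. Ma and T. Xie, NP-hardness of additive approximation for generalized Tur\'an problems, arXiv:2610.16358.

\bibitem{CG} D. Conlon and W. T. Gowers, Combinatorial theorems in sparse random sets, \emph{Ann. of Math.} 184 (2016).

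\bibitem{DGKR} I. Dinur, V. Guruswami, S. Khot and O. Regev, A new multilayered PCP and the hardness of hypergraph vertex cover, \emph{SIAM J. Comput.} 34 (2005).

\bibitem{GH} L. Gishboliner and E. Honest, NP-hardness of the $H$-free edge-deletion problem, arXiv:2609.09715.

\bibitem{GLS} L. Gishboliner, Y. Levanzov and A. Shapira, NP-hardness of generalized-Tur\'an graph modification problems, arXiv:2610.30654.

\bibitem{GT} B. Green and T. Tao, The primes contain arbitrarily long arithmetic progressions, \emph{Ann. of Math.} 167 (2008).

\bibitem{GL} V. Guruswami and E. Lee, Inapproximability of $H$-transversal/packing, \emph{SIAM J. Discrete Math.} 31 (2017); arXiv:1506.06302.

\bibitem{GS} V. Guruswami and S. Sandeep, Approximate hypergraph vertex cover and generalized Tuza's conjecture, \emph{SIAM J. Discrete Math.} 39 (2025); arXiv:2008.07344.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

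\bibitem{JS} T. Januszkiewicz and J. \'Swi\k{a}tkowski, Simplicial nonpositive curvature, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 104 (2006).

\bibitem{KM} Karthik C. S. and D. Minzer, Improved multilayered PCPs and hypergraph vertex cover, arXiv:2609.06775.

\bibitem{Kho} S. Khot, On the power of unique 2-prover 1-round games, \emph{Proc. STOC} (2002).

\bibitem{KR} S. Khot and O. Regev, Vertex cover might be hard to approximate to within $2-\varepsilon$, \emph{J. Comput. System Sci.} 74 (2008).

\bibitem{KLN} G. Kortsarz, M. Langberg and Z. Nutov, Approximating maximum subgraphs without short cycles, \emph{SIAM J. Discrete Math.} 24 (2010).

\bibitem{Kri} M. Krivelevich, On a conjecture of Tuza about packing and covering of triangles, \emph{Discrete Math.} 142 (1995).

\bibitem{Mos} E. Mossel, Gaussian bounds for noise correlation of functions, \emph{Geom. Funct. Anal.} 19 (2010).

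\bibitem{Ope} OpenAI, The Unique Games Theorem, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Ott} M. Otto, Highly acyclic groups, hypergraph covers, and the guarded fragment, \emph{J. ACM} 59 (2012).

\bibitem{RR} C. Reiher and V. R\"odl, The girth Ramsey theorem, arXiv:2308.15589.

\bibitem{TTV} L. Trevisan, M. Tulsiani and S. Vadhan, Regularity, boosting, and efficiently simulating every high-entropy distribution, \emph{Proc. CCC} (2009).

\bibitem{Wol} L. A. Wolsey, An analysis of the greedy algorithm for the submodular set covering problem, \emph{Combinatorica} 2 (1982).

\bibitem{Yan} M. Yannakakis, Edge-deletion problems, \emph{SIAM J. Comput.} 10 (1981).

\bibitem{Yus} R. Yuster, Dense graphs with a large triangle cover have a large triangle packing, \emph{Combin. Probab. Comput.} 21 (2012).

\end{thebibliography}

\end{document}
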